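# The Faber–Krahn inequality for the MIT bag model fails in every dimension n ≥ 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for $n\ge4$ the ball does not minimise the first positive eigenvalue of the MIT bag Dirac operator among domains of given volume, and that no volume lower bound holds with any constant. Smooth topological balls of unit volume can have arbitrarily many eigenvalues arbitrarily close to the mass. The reason is that in $\mathbb R^4$ a chiral corrugation of the boundary changes the effective boundary condition. We also construct a bounded domain for which the infinite mass limit does not exist.

## 1. Introduction

Let $\alpha_1,\dots,\alpha_n,\beta$ be anticommuting Hermitian involutions on $\mathbb C^N$, where $N=2^{\lfloor (n+1)/2\rfloor}$, and let $T=-i\alpha\cdot\nabla$. A *smooth domain* is a bounded connected open set with $C^\infty$ boundary. For a smooth domain $\Omega\subset\mathbb R^n$ with outer normal $\mathbf n$, and for $m\ge0$, the MIT bag (or infinite mass) operator is
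$$H_{\Omega,m}=T+m\beta\quad\text{on}\quad\{\psi\in H^1(\Omega;\mathbb C^N):\ \psi=-i\beta(\alpha\cdot\mathbf n)\psi\text{ on }\partial\Omega\}.$$
It is self-adjoint, it has compact resolvent, and its eigenfunctions are smooth up to the boundary [4, 12].

The same holds for the *generalized* MIT bag operators
$$H^t_{\Omega,m}=t^{\beta/2}H_{\Omega,0}\,t^{\beta/2}+m\beta,\qquad t>0.$$
These also act as $T+m\beta$, and their boundary condition is that $t^{\beta/2}\psi$ satisfies the MIT condition [3, 10]. Let $\lambda_k^t(\Omega,m)$ be the $k$-th positive eigenvalue, counted with multiplicity, and put $\lambda_k=\lambda_k^1$.

The Faber–Krahn problem asks whether the ball minimises $\lambda_1(\Omega,m)$ at fixed volume. This is the shape optimisation problem underlying the bag model [9].

### Known results

* **$n=2$.** Benguria, Fournais, Stockmeyer and Van Den Bosch [7] proved $\lambda_1(\Omega,0)^2\ge2\pi/|\Omega|$ for simply connected $\Omega$. Optimality of the disk was conjectured in [2]. Ammari and Qiu [1] recently proved it for all smooth simply connected domains and all $m\ge0$.
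* **$n=3$.** Optimality of the ball is conjectured. For a fixed domain, the comparison with the ball is known for large $t$ [3] and near the nonrelativistic limit [6].
* **General $n$.** Raulot [13] gave a lower bound in terms of the volume and a Yamabe invariant. It is informative only when that invariant is positive.

To our knowledge, neither the sharp inequality nor a version with a worse constant has been decided in any dimension $n\ge3$.

### New results

We answer both questions negatively for every $n\ge4$.

**Theorem 1.** Let $k\ge1$ and $\varepsilon>0$.

(a) For every $n\ge4$ there is a smooth domain $\Omega\subset\mathbb R^n$ of volume $1$, with closure diffeomorphic to a closed ball, such that
$$m<\lambda_k(\Omega,m)<m+\varepsilon\qquad\text{for all }m\ge0.\tag{1}$$

(b) Let $\Omega_0\subset\mathbb R^4$ be any smooth domain and let $K\subset\Omega_0$ be compact. Then (1) holds for some smooth domain with $K\subset\Omega\subset\Omega_0$ and $\overline\Omega$ diffeomorphic to $\overline{\Omega_0}$.

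(c) In $\mathbb R^4$, no smooth domain is a local minimiser of $\lambda_1(\cdot,0)$ at fixed volume in the $C^1$ topology.

In particular, for $n\ge4$ there is no Pólya or Berezin–Li–Yau lower bound that depends only on the volume. The case $n=3$ remains open, and Remark 8 explains why our construction does not reach it.

The mechanism is the following theorem. Write $R^t_\Omega=(H^t_{\Omega,m}-i)^{-1}\oplus0$, acting on $L^2(\mathbb R^4;\mathbb C^4)$.

**Theorem 2.** Let $\Omega\subset\mathbb R^4$ be a smooth domain, $m\ge0$ and $s>0$. Let $K\subset\Omega$ be compact, $\mathcal T\subset(0,\infty)$ finite, and $\tau>0$. There is a smooth domain $\Omega'$, with $K\subset\Omega'\subset\Omega$ and $\overline{\Omega'}$ diffeomorphic to $\overline\Omega$, such that
$$\|R^t_{\Omega'}-R^{st}_\Omega\|<\tau\qquad\text{for all }t\in\mathcal T.$$

Thus every $H^s_{\Omega,m}$ is a norm resolvent limit of ordinary MIT bag operators.

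The MIT bag operator is expected to be the limit of $T+M\mathbf 1_{\Omega^c}\beta$ as $M\to\infty$. Norm resolvent convergence was proved for smooth planar domains in [5]. It is now known in all dimensions for a class that contains all bounded $C^1$ domains and all bounded convex domains [8]. We show that some regularity assumption is necessary.

**Theorem 3.** There is a bounded connected open set $O\subset\mathbb R^4$, with $|\partial O|=0$, such that $(T+M\mathbf 1_{O^c}\beta-i)^{-1}$ has no limit as $M\to\infty$, even in the weak operator topology.

### Method

We use the idea of Barbaroux, Cornean, Le Treust and Stockmeyer [5]: write a resolvent error as a boundary pairing, and control traces through Green's formula for $\operatorname{Re}\langle T\psi,\beta\psi\rangle$. In Lemma 5 this gives an estimate whose constant does not depend on the domain. It therefore applies to rapidly oscillating boundaries, where we combine it with boundary-layer correctors of the kind usual in homogenization.

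The main new ingredient is Lemma 6. A corrugation of amplitude $\varepsilon$ has no effect at order $\varepsilon^2$, but at order $\varepsilon^4$ it produces a helicity integral that can have either sign. The strategy of iterating a small strict gain over many boundary scales is borrowed from Wolff's snowflakes [14].

## 2. Consequences of Green's formula

For $\psi$ in the domain of $H^t_{\Omega,m}$, Green's formula and the boundary condition give
$$\operatorname{Re}\langle T\psi,\beta\psi\rangle_\Omega=\tfrac12\|t^{\beta/2}\psi\|^2_{\partial\Omega}.\tag{2}$$
Norms and scalar products subscripted by a set are those of $L^2$.

**Lemma 4.** Let $n\ge2$ and $t>0$.

(a) Every eigenvalue of $H^t_{\Omega,m}$ satisfies $|\lambda|>m$.

(b) The function $m\mapsto\lambda^t_k(\Omega,m)$ is $1$-Lipschitz on $[0,\infty)$. In particular,
$$m<\lambda_k^t(\Omega,m)\le m+\lambda_k^t(\Omega,0).$$

(c) Let $\mu>0$. If $\|(H^t_{\Omega,\mu}-\mu)\psi\|\le\mu\|\psi\|$ on a $k$-dimensional subspace of the operator domain, then $\lambda^t_k(\Omega,0)\le3\mu$.

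*Proof.* (a) For a normalised eigenfunction, (2) gives
$$\lambda\langle\psi,\beta\psi\rangle=m+\tfrac12\|t^{\beta/2}\psi\|_{\partial\Omega}^2.$$
The trace of $\psi$ is nonzero. Otherwise its extension by zero would be an $L^2$ eigenfunction of the free Dirac operator, which has none.

(b) The eigenvalues form analytic branches in $m$ [11, Theorem VII.3.9], with derivatives $\langle\psi,\beta\psi\rangle\in[-1,1]$. By (a), no branch changes sign on $[0,\infty)$.

(c) By the spectral theorem, $H^t_{\Omega,\mu}$ has at least $k$ eigenvalues in $[0,2\mu]$. Now apply (a) and (b). ∎

### Quaternionic notation in dimension four

For $n=4$ there are two inequivalent choices of Dirac matrices. They are exchanged by a reflection of $\mathbb R^4$, so it suffices to treat one.

Realise the quaternions $\mathbb H$ as $2\times2$ matrices, with $e_j=-i\sigma_j$ for $j=1,2,3$ and $e_4=1$. Then $e_1e_2=e_3$, $\bar q=q^*$, and $|qu|=|q||u|$ for $u\in\mathbb C^2$. Identify $x\in\mathbb R^4$ with $\sum x_je_j$, and put
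$$D=\sum_{j=1}^4e_j\partial_j,\qquad \bar D=\sum_{j=1}^4\bar e_j\partial_j,\qquad T=\begin{pmatrix}0&-\bar D\\ D&0\end{pmatrix},\qquad\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Let $\nu$ be the **inner** unit normal, regarded as a unit quaternion. The boundary condition of $H^t_{\Omega,m}$ for a spinor $(u,v)$ is
$$v=t\nu u .$$

**Lemma 5.** For every smooth domain $\Omega\subset\mathbb R^4$ and every $\varphi=(u,v)\in H^1(\Omega;\mathbb C^4)$,
$$\|R^t_\Omega(T+m\beta-i)\varphi-\varphi\|_\Omega\le t^{-1/2}\|v-t\nu u\|_{\partial\Omega}.$$

*Proof.* Let $g\in L^2(\Omega;\mathbb C^4)$ and $\psi=(p,q)=(H^t_{\Omega,m}+i)^{-1}g$. Green's formula reads
$$\langle Du,q\rangle_\Omega+\langle u,\bar Dq\rangle_\Omega=-\langle\nu u,q\rangle_{\partial\Omega}.$$
Apply it to the pairs $(u,q)$ and $(p,v)$, and use $q=t\nu p$ on $\partial\Omega$. This gives the resolvent identity
$$\langle R^t_\Omega(T+m\beta-i)\varphi-\varphi,\,g\rangle=\langle T\varphi,\psi\rangle-\langle\varphi,T\psi\rangle=\langle v-t\nu u,\,\nu p\rangle_{\partial\Omega}.$$
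By (2),
$$t\|p\|^2_{\partial\Omega}+m\|\psi\|^2=\operatorname{Re}\langle g,\beta\psi\rangle\le\|g\|^2.$$
The Cauchy–Schwarz inequality finishes the proof. ∎

## 3. A chiral corrugation

Write $x=(y,z)$ with $y\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ and $z=x_4$. In this section functions are $\mathbb H$-valued, $dy$ has total mass $1$, and
$$\langle f,f'\rangle=\int_{\mathbb T^3}\operatorname{Re}(\bar ff')\,dy.$$
Vectors in $\mathbb R^3$ are identified with imaginary quaternions.

Let $Q=\sum_{j\le3}e_j\partial_j$, so that $D=\partial_z+Q$ and $\bar D=\partial_z-Q$. The operator $Q$ is self-adjoint and $Q^2=-\Delta$. Its kernel consists of the constants, and its other eigenvalues have modulus at least $1$. Let $P_\pm$ be its strictly positive and strictly negative spectral projections, and let $\Lambda=|Q|=\sqrt{-\Delta}$. For real $h$ and imaginary $W$,
$$Qh=\nabla h,\qquad QW=-\operatorname{div}W+\operatorname{curl}W.$$

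The boundary of $\{z>w(y)\}$ has area element and inner normal
$$\rho_w=\sqrt{1+|\nabla w|^2},\qquad\nu_w=(1-\nabla w)/\rho_w.$$
If $Du=0$ and $\bar Dv=0$, then $\sum_j\partial_j(\bar ve_ju)=0$. So if these equations hold between the graph and the plane $z=z_0$, then
$$\int(\bar v\,\nu_wu)\big|_{z=w(y)}\,\rho_w\,dy=\int(\bar vu)\big|_{z=z_0}\,dy.\tag{3}$$

We use the profile
$$h(y)=\cos y_1+\cos y_2+\cos(y_2+y_3)+\sin(y_1+2y_2+y_3),$$
and abbreviate $\rho_\varepsilon=\rho_{\varepsilon h}$, $\nu_\varepsilon=\nu_{\varepsilon h}$.

**Lemma 6.** There are smooth solutions $u_\varepsilon$ of $Du_\varepsilon=0$ on $\mathbb T^3\times\mathbb R$, tending uniformly to $1$ as $z\to+\infty$, such that
$$J(\varepsilon):=\int|u_\varepsilon(y,\varepsilon h(y))|^2\rho_\varepsilon\,dy=1-c_*\varepsilon^4+O(\varepsilon^6),$$
where
$$c_*=\frac{(\sqrt2-1)(\sqrt6-1)}{32}\Big(\frac1{\sqrt3}-\frac1{\sqrt5}\Big)>0.$$

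*Proof.* Put
$$g=\Lambda h,\qquad W=h\nabla g+\nabla(hg),\qquad a=P_+\nabla h=\tfrac12(g+\nabla h),\qquad b=\tfrac12P_+W.$$
Define $u_\varepsilon=e^{-zQ}f_\varepsilon$, where $f_\varepsilon=1+\varepsilon a+\varepsilon^2b$. Since $a$ and $b$ are trigonometric polynomials in the range of $P_+$, we have $Du_\varepsilon=0$ and $u_\varepsilon\to1$.

The function $J$ is analytic near $0$, and $J(0)=1$. Translation by $(\pi,\pi,0)$ sends $(h,a,b)$ to $(-h,-a,b)$, so $J$ is even. It remains to compute its Taylor coefficients $J_2$ and $J_4$.

*Step 1: an algebraic identity.* We work with formal power series in $\varepsilon$ whose coefficients are differential operators acting on trigonometric polynomials. The restriction of $e^{-zQ}f$ to $z=\varepsilon h$ is $E_\varepsilon f$, where
$$E_\varepsilon=\sum_{j\ge0}\frac{(-\varepsilon h)^j}{j!}Q^j.$$
Hence $J=\langle f_\varepsilon,G(\varepsilon)f_\varepsilon\rangle$, where
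$$G(\varepsilon)=E_\varepsilon^*\rho_\varepsilon E_\varepsilon=\sum_j\varepsilon^jG_j.$$
Each $G_j$ is symmetric, $G_0=I$, and $G_1=X$, where $Xf=-hQf-Q(hf)$.

Apply (3) to $u=e^{-zQ}f$ and $v=e^{zQ}f'$, with $z_0=0$. This gives $E_{-\varepsilon}^*\rho_\varepsilon\nu_\varepsilon E_\varepsilon=I$. Replace $\varepsilon$ by $-\varepsilon$, and use $\rho_{-\varepsilon}=\rho_\varepsilon$ and $\nu_{-\varepsilon}=\nu_\varepsilon^{-1}$. We obtain $E_\varepsilon^*\rho_\varepsilon=E_{-\varepsilon}^{-1}\nu_\varepsilon$. Therefore
$$G(\varepsilon)=E_{-\varepsilon}^{-1}\nu_\varepsilon E_\varepsilon,\qquad\text{and so}\qquad G(-\varepsilon)G(\varepsilon)=I.$$
Orders two and four of the last identity give
$$G_2=\tfrac12X^2,\qquad G_4=\tfrac12(XG_3+G_3X)-\tfrac18X^4.\tag{4}$$

*Step 2: the coefficients.* Let $\xi=X1=-\nabla h$, so that $2a=g-\xi$. The function $g$ is real, $\xi$ is imaginary, and $\|g\|=\|\xi\|$. Since $b$ has mean zero,
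$$J_2=\|a\|^2+2\langle a,\xi\rangle+\tfrac12\|\xi\|^2=\big(\tfrac12-1+\tfrac12\big)\|\xi\|^2=0.$$

For $J_4$ we use three observations.

* The function $r:=X\xi=-h\Delta h-\frac12\Delta(h^2)$ is real, whereas $Xg=-W$ is imaginary. Thus $2Xa=-W-r$ and $\langle W,r\rangle=0$.
* The function $\langle g,G(\varepsilon)1\rangle=\int\operatorname{Re}(E_\varepsilon g)\,\rho_\varepsilon\,dy$ is even in $\varepsilon$, because $Q^jg$ is imaginary for odd $j$. Thus $\langle g,G_31\rangle=0$.
* The field $W$ has mean zero, because each $\partial_j\Lambda$ is antisymmetric.

Together with (4), these give
$$\begin{aligned}J_4&=\|b\|^2+2\langle b,Xa+G_21\rangle+\langle a,G_2a\rangle+2\langle a,G_31\rangle+\langle1,G_41\rangle\\
&=\|b\|^2-\langle b,W\rangle+\tfrac18\big(\|W\|^2+\|r\|^2\big)-\langle\xi,G_31\rangle+\big(\langle\xi,G_31\rangle-\tfrac18\|r\|^2\big)\\
&=-\tfrac14\|P_+W\|^2+\tfrac18\|W\|^2\\
&=-\tfrac18\big(\|P_+W\|^2-\|P_-W\|^2\big)=-\tfrac18\,\mathcal H,\end{aligned}$$
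where $\mathcal H=\langle W,\Lambda^{-1}\operatorname{curl}W\rangle$.

*Step 3: the helicity.* Write $h=\sum_{j=1}^4\cos\theta_j$, where
$$\theta_1=y_1,\qquad\theta_2=y_2,\qquad\theta_3=y_2+y_3,\qquad\theta_4=\tfrac\pi2-\theta_1-\theta_2-\theta_3.$$
The vectors $k_j=\nabla\theta_j$ sum to zero, and $\det(k_1,k_2,k_3)=1$. Their lengths $\ell_j$ are $1,1,\sqrt2,\sqrt6$.

Adding a gradient to $W$ does not change $\mathcal H$. Modulo gradients,
$$W\equiv\sum_{i<j}(\ell_j-\ell_i)\cos\theta_i\,\nabla\cos\theta_j=-\tfrac12\sum_{i<j}(\ell_j-\ell_i)\,k_j\big[\sin(\theta_i+\theta_j)+\sin(\theta_j-\theta_i)\big].$$
Up to sign, the six frequencies $k_j-k_i$ differ from one another and from all the $k_i+k_j$. Each carries a field of fixed direction, which contributes nothing to $\mathcal H$.

The other terms group according to the three splittings $\{i<j\}\cup\{p<q\}=\{1,2,3,4\}$, which have distinct frequencies up to sign. Put $\phi=\theta_i+\theta_j$, so that $\sin(\theta_p+\theta_q)=\cos\phi$. A field $A\sin\phi+B\cos\phi$ contributes $\det(\nabla\phi,A,B)/|\nabla\phi|$. So each splitting contributes
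$$\frac{(\ell_j-\ell_i)(\ell_q-\ell_p)\det(k_i,k_j,k_q)}{4\,|k_i+k_j|}.$$

* For $12|34$ this vanishes, since $\ell_1=\ell_2$.
* For $13|24$ the determinant is $1$ and $|k_1+k_3|=\sqrt3$.
* For $23|14$ the determinant is $-1$ and $|k_2+k_3|=\sqrt5$.

Hence $\mathcal H=8c_*$. ∎

**Proposition 7 (cell problem).** For every $\gamma$ in a neighbourhood of $1$ in $\mathbb R$, there are a trigonometric polynomial $w\le0$ with $|\nabla w|\le\frac12$ and functions $U,V\in C^1(\{z\ge w(y)\};\mathbb H)$ such that
$$DU=0,\qquad\bar DV=0,\qquad V=\nu_wU\ \text{ on }z=w(y),\qquad|U-1|+|V-\gamma|\le Ce^{-z/2}.\tag{5}$$
Moreover, there are such solutions with $\gamma<1$ and $\|\nabla w\|_\infty$ arbitrarily small.

*Proof.* We first take $w=\varepsilon h$ and treat $\gamma\in\mathbb H$ as an unknown. Put $\zeta=z-\varepsilon h(y)$, $U=1+p$ and $V=\gamma+q$. The problem becomes $L_\varepsilon(p,q,\gamma)=(0,0,\nu_\varepsilon)$, where
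$$L_\varepsilon(p,q,\gamma)=\Big((1-\varepsilon\nabla h)\partial_\zeta p+Qp,\ \ (1+\varepsilon\nabla h)\partial_\zeta q-Qq,\ \ \gamma+(q-\nu_\varepsilon p)|_{\zeta=0}\Big).$$
Let $\mathcal E^s=e^{-\zeta/2}H^s(\mathbb T^3\times(0,\infty))$. The operators
$$L_\varepsilon:\mathcal E^4\times\mathcal E^4\times\mathbb H\to\mathcal E^3\times\mathcal E^3\times H^{7/2}(\mathbb T^3)$$
are bounded and depend norm-continuously on $\varepsilon$.

We claim that $L_0$ is bijective. Conjugation by the weight turns $\partial_\zeta\pm Q$ into $\partial_\zeta\pm Q-\frac12$. Since $\pm\frac12\notin\operatorname{spec}Q$, the Fourier transform shows that these operators are isomorphisms $H^4(\mathbb T^3\times\mathbb R)\to H^3(\mathbb T^3\times\mathbb R)$. By extension and restriction, the two differential equations are therefore solvable for all right-hand sides.

The homogeneous solutions in $\mathcal E^4$ are exactly $p=e^{-\zeta Q}p_0$ with $p_0\in P_+H^{7/2}$, and $q=e^{\zeta Q}q_0$ with $q_0\in P_-H^{7/2}$. The map $(p_0,q_0,\gamma)\mapsto\gamma+q_0-p_0$ is a bijection onto $H^{7/2}$. This proves the claim.

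Thus $L_\varepsilon$ is invertible for small $\varepsilon$. By Sobolev embedding we obtain a $C^1$ solution of (5), with $\gamma=\gamma(\varepsilon)$ continuous and $\gamma(0)=1$.

Apply (3) to $(U,V)$ and let $z_0\to\infty$. This gives
$$\bar\gamma=\int|U|^2\rho_\varepsilon\,dy=\int|V|^2\rho_\varepsilon\,dy,$$
with integrands evaluated on the graph. So $\gamma$ is real and positive. Next apply (3) to $(u_\varepsilon,V)$:
$$\gamma=\int\bar V\nu_\varepsilon u_\varepsilon\,\rho_\varepsilon\,dy\le\sqrt{\gamma\,J(\varepsilon)}.$$
By Lemma 6, $\gamma(\varepsilon)\le J(\varepsilon)<1$ for small $\varepsilon\ne0$. By continuity, $\gamma(\varepsilon)$ takes every value in some interval $[\gamma_0,1]$ with $\gamma_0<1$.

If $(w,U,V,\gamma)$ solves (5), then so does its mirror image
$$\big(w(-y),\ \gamma^{-1}V(-y,z),\ \gamma^{-1}U(-y,z),\ \gamma^{-1}\big).$$
This gives the values in $[1,1/\gamma_0]$. Finally, a translation in $z$ makes $w\le0$. ∎

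**Remark 8.** Suppose a solution of (5) does not depend on $y_3$. Then $\bar D(e_3Ue_3^{-1})=0$ and $D(e_3Ve_3^{-1})=0$. Pairing these functions with $U$ and $V$ in (3) gives $1\le\gamma$ and $\gamma^2\le\gamma$, so $\gamma=1$. The effect therefore needs three tangential variables, that is, $n\ge4$.

## 4. Proof of Theorem 2

If the theorem holds for $s_1$ and for $s_2$, for all choices of the other data, then it holds for $s_1s_2$. Indeed, apply it first with $(s_1,s_2\mathcal T)$, and then to the resulting domain with $(s_2,\mathcal T)$. So we may assume that $s=\gamma$, with $w,U,V,\gamma$ as in Proposition 7.

We construct domains $\Omega'=\Omega_{\delta,\eta}$, where $\delta$ is small and $\eta$ is small depending on $\delta$. Constants $C$ do not depend on $\delta$ or $\eta$.

### Step 1: flattening most of the boundary

We claim that there is a diffeomorphism $\Phi$ of $\mathbb R^4$, with $\|\Phi-\mathrm{id}\|_{C^1}\le\delta$, such that $\Omega_\delta=\Phi(\Omega)$ has two properties:

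* $\overline{\Omega_\delta}\subset\Omega$;
* outside a set of area less than $\delta$, the boundary $\partial\Omega_\delta$ is a finite union of disjoint closed flat $3$-discs $F_l$.

To see this, first replace $\Omega$ by a nearby inner parallel domain. By Vitali's theorem, cover all but area $\delta/2$ of its boundary by finitely many disjoint closed balls, centred on the boundary, with radii $r_l\le r$. In each ball the boundary is a graph $z=p(y)$ over the tangent plane at the centre, with $|p|\le C|y|^2$ and $|\nabla p|\le C|y|$.

Fix a cutoff $\chi$ equal to $1$ for $|y|\le1-2\theta$ and supported in $|y|\le1-\theta$. Replace $p$ by $(1-\chi(y/r_l))p$. This change is realised by a diffeomorphism that is supported in the balls and is $O_\theta(r)$-close to the identity in $C^1$. The area outside the resulting flat discs is at most $\delta/2+C\theta+O_\theta(r)$. Choosing first $\theta$ and then $r$ small proves the claim.

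For small $\delta$ we also have $K\subset\Omega_\delta$ and $|\Omega\setminus\Omega_\delta|\le C\delta$.

### Step 2: corrugating the discs

Let $x_l$ be the centre of $F_l$ and $\nu_l$ its inner normal. Near $F_l$ use the orthonormal coordinates
$$x=x_l+\nu_l\,(y_1e_1+y_2e_2+y_3e_3+z).$$
In these coordinates,
$$D_x=\nu_lD_{(y,z)},\qquad\bar D_x=\bar D_{(y,z)}\,\bar\nu_l.\tag{6}$$

Choose $r_0>0$ so small that the cylinders $F_l\times[-r_0,r_0]$ are disjoint, lie in $\Omega$, and meet $\Omega_\delta$ exactly where $z>0$. Choose cutoffs $0\le\chi_l\le1$, compactly supported in the interior of $F_l$ and equal to $1$ on open discs $F_l'$, with $\sum_l\operatorname{area}(F_l\setminus F'_l)<\delta$.

Define $\Omega'$ by replacing, in each cylinder, the set $\{z>0\}$ with
$$\{z>\eta\,\chi_l(y)\,w(y/\eta)\}.$$
Since $w\le0$, this set contains $\{z>0\}$ and is contained in $\{z>\eta w(y/\eta)\}$. For small $\eta$ we have $\Omega_\delta\subset\Omega'\subset\Omega$, the closure of $\Omega'$ is diffeomorphic to $\overline\Omega$, and the new graphs have slope at most $1$.

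Fix a smooth extension $Z$ of the inner normal of $\Omega$. For small $\delta$ and $\eta$, the inner normal $\nu'$ of $\Omega'$ satisfies $Z\cdot\nu'\ge\frac12$. The divergence theorem for $|\varphi|^2Z$ then gives
$$\|\varphi\|^2_{\partial\Omega'}\le C\|\varphi\|_\Omega\|\varphi\|_{H^1(\Omega)}\qquad\text{for }\varphi\in H^1(\Omega).\tag{7}$$

Now fix $t\in\mathcal T$ and put $A=H^{\gamma t}_{\Omega,m}$. Both $R^t_{\Omega'}$ and $R^{\gamma t}_\Omega$ vanish on $L^2(\Omega^c)$. We compare them on $L^2(\Omega)$, treating high and low energies of $A$ separately.

### Step 3: high energies

Let $f$ lie in the spectral subspace $\{|A|>E\}$, where $E\ge1$, and let $\varphi=(A-i)^{-1}f$. Then $\|\varphi\|_\Omega\le\|f\|/E$ and $\|\varphi\|_{H^1(\Omega)}\le C\|f\|$. Apply Lemma 5 on $\Omega'$ to the restriction of $\varphi$, and use (7). This gives
$$\|(R^t_{\Omega'}-R^{\gamma t}_\Omega)f\|\le C\|\varphi\|_{\partial\Omega'}+\|\varphi\|_\Omega\le CE^{-1/2}\|f\|,\tag{8}$$
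with $C$ also independent of $E$.

### Step 4: a fixed eigenfunction

Let $\psi=(u,v)\in C^\infty(\overline\Omega)$ satisfy $A\psi=\lambda\psi$. In particular $v=\gamma t\nu u$ on $\partial\Omega$. Let $\omega_l=\chi_l(y)\kappa(z)$, where $\kappa\in C_c^\infty(-r_0,r_0)$, $0\le\kappa\le1$, and $\kappa=1$ near $0$.

Write $U_l$ and $V_l$ for $U$ and $V$ evaluated at $(y/\eta,z/\eta)$ in the $l$-th coordinates. Define $\varphi=(u',v')\in C^1(\overline{\Omega'})$ by
$$u'=u+\sum_l\omega_l\,(U_l-1)\,u,\qquad v'=v+t\sum_l\omega_l\,\nu_l(V_l-\gamma)\,u .$$

By (5) and (6), $DU_l=0$ and $\bar D(\nu_lV_l)=0$. So in $T(\varphi-\psi)$ only derivatives of $\omega_lu$ remain. The exponential decay in (5) gives, for fixed $\delta$,
$$\|\varphi-\psi\|_{\Omega'}+\|T(\varphi-\psi)\|_{\Omega'}=O(\eta^{1/2}).\tag{9}$$

On the graph over $F_l'$ we have $\omega_l=1$ and $\nu'=\nu_l\,\nu_w(y/\eta)$. By the boundary condition in (5), there
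$$v'-t\nu'u'=v-\gamma t\nu_lu+t\nu_l(V_l-\nu_wU_l)u=v-\gamma t\nu_lu .$$
Each point of this graph lies within $C\delta$ of a point of $\partial\Omega$ at which $|\nu-\nu_l|\le C\delta$. So the last expression is bounded by $C_\psi\delta$.

The rest of $\partial\Omega'$ has area at most $C\delta$, and there $|v'-t\nu'u'|\le C_\psi$. Hence
$$\|v'-t\nu'u'\|_{\partial\Omega'}\le C_\psi\delta^{1/2}.$$

Apply Lemma 5 to $\varphi$ on $\Omega'$. Using (9), the equation $(T+m\beta-i)\psi=(\lambda-i)\psi$, and $|\Omega\setminus\Omega'|\le C\delta$, we obtain
$$\limsup_{\eta\to0}\|(R^t_{\Omega'}-R^{\gamma t}_\Omega)\psi\|\le C_\psi\delta^{1/2}.\tag{10}$$

### Step 5: conclusion

First choose $E$ so that the constant $CE^{-1/2}$ in (8) is less than $\tau/2$ for all $t\in\mathcal T$. The spectral subspaces $\{|A|\le E\}$ are finite-dimensional. So by (10) we can choose $\delta$, and then $\eta$, such that the resolvent difference has norm less than $\tau/2$ on each of them. ∎

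## 5. Proof of Theorem 1

By Lemma 4(b), inequality (1) follows once $\lambda_k(\Omega,0)<\varepsilon$.

We will use the following consequence of norm convergence of the compact normal operators $R$. If an open interval contains $k$ eigenvalues of $H^s_{\Omega,0}$, then it contains at least $k$ eigenvalues of $H_{\Omega',0}$ whenever $\|R^1_{\Omega'}-R^s_\Omega\|$ is small enough.

**Part (b).** We first show that $\lambda^s_k(\Omega_0,0)\to0$ as $s\to0$; compare [3] for $n=3$.

Fix $c\in\mathbb C^2\setminus\{0\}$. The functions $(x_4+x_1e_1)^jc$, for $0\le j<k$, span a $k$-dimensional space $\mathcal F$ of solutions of $Du=0$. Fix $\mu>0$. For $u\in\mathcal F$, put
$$\varphi=(u,0),\qquad\psi=(\mu-i)(H^s_{\Omega_0,\mu}-i)^{-1}\varphi .$$
Since $(T+\mu\beta)\varphi=\mu\varphi$, Lemma 5 gives
$$\|\psi-\varphi\|\le s^{1/2}\|u\|_{\partial\Omega_0}\le C_{\mathcal F}\,s^{1/2}\|\varphi\|.$$
Moreover $(H^s_{\Omega_0,\mu}-\mu)\psi=(\mu-i)(\varphi-\psi)$. So for small $s$, Lemma 4(c) applies and gives $\lambda_k^s(\Omega_0,0)\le3\mu$.

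Now choose $s$ with $\lambda^s_k(\Omega_0,0)<\varepsilon$, and apply Theorem 2 with $m=0$, $\mathcal T=\{1\}$ and $\tau$ small.

**Part (a).** We have $\lambda_k(c\,\Omega,0)=c^{-1}\lambda_k(\Omega,0)$ for $c>0$. So it suffices to find an example of volume at most $1$. For $n=4$, apply (b) to a small ball.

Let $n\ge5$. The involution $\alpha_1\alpha_2\alpha_3\alpha_4\beta$ commutes with $\alpha_1,\dots,\alpha_4,\beta$, and its sign distinguishes the two irreducible representations of these five generators. It anticommutes with $\alpha_5$, so both signs occur in $\mathbb C^N$. Hence there is an isometry $\iota:\mathbb C^4\to\mathbb C^N$ that intertwines the matrices of Section 2 with $\alpha_1,\dots,\alpha_4,\beta$.

Let $\mu=\varepsilon/4$, and let $B_r$ denote the ball of radius $r$ in $\mathbb R^{n-4}$. Choose $L$ and a nonzero real $\chi\in C_c^\infty(B_L)$ with $\|\nabla\chi\|\le\frac\mu2\|\chi\|$. By (b), there is a smooth domain $\Omega_4\subset\mathbb R^4$ with
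$$|\Omega_4|\,|B_{2L}|\le1,\qquad\lambda_k(\Omega_4,0)\le\mu/2,$$
and a diffeomorphism $\Psi$ from the closed unit $4$-ball onto $\overline{\Omega_4}$.

Let $\Theta$ be a smooth convex function on $[0,\infty)$ that vanishes on $[0,L]$ and has $\Theta(2L)=1$. Define
$$\Omega=\{(\Psi(x),x'):\ x\in\mathbb R^4,\ x'\in\mathbb R^{n-4},\ |x|^2+\Theta(|x'|)<1\}.$$
Its closure is diffeomorphic to a smooth convex body, and hence to a closed ball. Also $|\Omega|\le1$, and $\Omega$ coincides with $\Omega_4\times B_L$ over $B_L$.

Let $\psi$ range over the span of the first $k$ positive eigenfunctions of $H_{\Omega_4,\mu}$. By Lemma 4(b), their eigenvalues lie in $(\mu,3\mu/2]$. The spinors $\varphi(x,x')=\chi(x')\,\iota\psi(x)$ satisfy the MIT condition on $\partial\Omega$, and
$$\|(H_{\Omega,\mu}-\mu)\varphi\|\le\tfrac\mu2\|\chi\|\|\psi\|+\|\nabla\chi\|\|\psi\|\le\mu\|\varphi\|.$$
Lemma 4(c) gives $\lambda_k(\Omega,0)\le3\mu<\varepsilon$.

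**Part (c).** The compact self-adjoint operators
$$(H^t_{\Omega,0})^{-1}=t^{-\beta/2}H_{\Omega,0}^{-1}\,t^{-\beta/2}$$
depend analytically on $t$. Along an eigenvalue branch, first-order perturbation theory and (2) give
$$t\,\frac{d\lambda}{dt}=\lambda\langle\psi,\beta\psi\rangle=\tfrac12\|t^{\beta/2}\psi\|^2_{\partial\Omega}>0 .$$
Hence $\lambda_1^\gamma(\Omega,0)<\lambda_1(\Omega,0)$ for $\gamma<1$.

By Proposition 7, choose $\gamma<1$ with $\|\nabla w\|_\infty$ as small as we wish. For small $\delta$ and $\eta$, the domains $\Omega_{\delta,\eta}\subset\Omega$ of Section 4 satisfy $\lambda_1(\Omega_{\delta,\eta},0)<\lambda_1(\Omega,0)$. Their boundaries lie within $C(\delta+\|\nabla w\|_\infty)$ of $\partial\Omega$ in $C^1$. A dilation by a factor $1+O(\delta)$, at least $1$, restores the volume and only lowers the eigenvalue. ∎

## 6. Proof of Theorem 3

Take $m=0$, and write $Z_M(O)=(T+M\mathbf 1_{O^c}\beta-i)^{-1}$. We need two facts.

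First, for $O\subset\Omega$ the second resolvent identity gives
$$\|Z_M(O)f-Z_M(\Omega)f\|\le M\|\mathbf 1_{\Omega\setminus O}Z_M(\Omega)f\|.\tag{11}$$

Second, $Z_M(\Omega)f\to R^1_\Omega f$ whenever $\Omega$ is smooth and $f\in L^2(\Omega)$. This is contained in [8], and here is a short proof. Let $H_{\Omega,0}\psi=\lambda\psi$. Extend $\psi$ outside $\Omega$ by
$$\psi_M(x+r\mathbf n)=\kappa(r)e^{-Mr}\psi(x),\qquad x\in\partial\Omega,\ r>0,$$
where $\kappa$ is a fixed cutoff of small support that equals $1$ near $0$. In $(T+M\beta)\psi_M$ the terms of order $M$ cancel, because $(i\alpha\cdot\mathbf n+\beta)\psi=0$ on $\partial\Omega$. Hence $(\lambda-i)Z_M(\Omega)\psi=\psi+O(M^{-1/2})$ in $L^2$. Since $\|Z_M\|\le1$, density gives the claim.

Let $\Omega_0$ be a ball. The operators $H^1_{\Omega_0,0}$ and $H^2_{\Omega_0,0}$ are different. So there is $f\in C_c^\infty(\Omega_0)$ with $\|f\|=1$ and
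$$d:=\|R^1_{\Omega_0}f-R^2_{\Omega_0}f\|>0.$$
Here the superscripts are values of $t$. Put $K_{-1}=\operatorname{supp}f$. Given a smooth domain $\Omega_j\supset K_{j-1}$, make three choices.

1. Choose $M_j\ge j$ with $\|Z_{M_j}(\Omega_j)f-R^1_{\Omega_j}f\|<d/10$.
2. Choose a compact connected $K_j\subset\Omega_j$ with $K_{j-1}\subset\operatorname{int}K_j$, with $|\Omega_j\setminus K_j|<2^{-j}$, and with
$$M_j\|\mathbf 1_{\Omega_j\setminus K_j}Z_{M_j}(\Omega_j)f\|<d/10.$$
3. Obtain $\Omega_{j+1}$ from $\Omega_j$ by Theorem 2, with $K=K_j$, $\mathcal T=\{\frac12,1,2\}$ and $\tau=2^{-j-1}d/10$. Use $s_j=2$ for even $j$ and $s_j=\frac12$ for odd $j$.

Every product of consecutive factors $s_j$ lies in $\mathcal T$. Telescoping therefore gives
$$\|R^1_{\Omega_j}-R^{t_j}_{\Omega_0}\|<d/10,$$
where $t_j=1$ for even $j$ and $t_j=2$ for odd $j$.

The set $O=\bigcup_jK_j$ is open, connected and bounded, and $K_j\subset O\subset\Omega_j$ for every $j$. Since $\partial O\subset\overline{\Omega_j}\setminus K_j$, we have $|\partial O|=0$. By (11) and the three choices above,
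$$\|Z_{M_j}(O)f-R^{t_j}_{\Omega_0}f\|<3d/10.$$
Pair $Z_{M_j}(O)f$ with the unit vector $(R^1_{\Omega_0}f-R^2_{\Omega_0}f)/d$. The values for even and odd $j$ differ by at least $4d/10$. Hence $Z_M(O)$ has no weak limit. ∎
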